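\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{conj}[theo]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand{\chz}{c^0_{HZ}}
\newcommand{\kk}{\mathbb K}
\newcommand{\ff}{\mathbb F}
\newcommand{\zz}{\mathbb Z}
\newcommand{\qq}{\mathbb Q}
\newcommand{\rr}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\wi}{\widetilde}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

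\begin{document}

\title[A sharp bound for the Hofer-Zehnder capacity]
{A sharp bound for the $\pi_1$-sensitive Hofer-Zehnder capacity and double loop space homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the $\pi_1$-sensitive Hofer-Zehnder capacity of the unit disk cotangent bundle of a closed Riemannian $n$-manifold is at most $n+1$ times a width defined by families of based loops. The factor $n+1$ is optimal for every $n\geq 3$. The width is finite for all rationally inessential manifolds and for a large class of essential ones.
\end{abstract}
\maketitle

\section{Introduction}

Our main result compares the $\pi_1$-sensitive Hofer-Zehnder capacity $\chz$ of the unit disk cotangent bundle $D^*M$ with a width $W(M)$ of the base.

\begin{theoA}
Let $M$ be a closed connected Riemannian manifold of dimension $n$. Then
$$\chz(D^*M)\leq (n+1)\,W(M).$$
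The factor $n+1$ is best possible for every $n\geq 3$. The width $W(M)$ is finite if $M$ is oriented and rationally inessential. More generally, it is finite whenever the universal cover $\wi M$ is not $\ff_p$-acyclic for some odd prime $p\geq n/2$.
\end{theoA}

Roughly speaking, $W(M)$ is the least $\ell$ such that, at every point, the based loops of length $\leq\ell$ carry a non-nilpotent element of the augmentation ideal of $H_*(\Omega^2M)$; see Definition~\ref{d:width}. It can be estimated by sweepouts. A based map $(S^k,*)\to(M,x)$ is a \emph{sphere of width $\leq \ell$ at $x$} if its adjoint $S^{k-1}\to\Omega_xM$ consists of loops of length $\leq\ell$.

\begin{theoB}
Let $M$ be a closed connected Riemannian $n$-manifold. Suppose that at each point we are given a sphere of width $\leq\ell$, whose dimension may depend on the point.
\begin{enumerate}
\item[(a)] If all these spheres have even dimension and infinite order in $\pi_*(M)$, then $\chz(D^*M)\leq(n+1)\ell$. The factor $n+1$ is best possible for $n\geq3$.
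\item[(b)] Let $p\geq n/2$ be an odd prime. If all these spheres have dimension $\geq 3$ and lift to non-zero classes in $H_*(\wi M;\ff_p)$, then $\chz(D^*M)\leq(n+1)(p-1)\ell$.
\end{enumerate}
A single sphere of either kind is enough, if $\ell$ in {\rm(a)} and $(p-1)\ell$ in {\rm(b)} are increased by $2\,\mathrm{diam}\,M$.
\end{theoB}

Frauenfelder and Pajitnov \cite{FP} proved that $\chz(D^*M)$ is finite when $M$ is rationally inessential, that is, when $[M]$ maps to zero in $H_n(B\pi_1(M);\qq)$. They show that $[M]$ dies in equivariant loop space homology, without an estimate of the length at which this happens. Theorem A contains their theorem and makes it quantitative, with the optimal constant. Albers, Frauenfelder and Oancea \cite{AFO} proved finiteness when the Hurewicz map $\pi_2(M)\to H_2(M)$ is non-zero, using local systems of rank one on the loop space. Barraud, Damian, Humili\`ere and Oancea \cite{BDHO} extended that method to differential graded local systems and conjectured almost existence of contractible periodic orbits over every non-aspherical manifold. They mention $T^{3k}\#(S^k\times S^{2k})$ as a case where finiteness was beyond the available methods; Theorem B(a) applies to it. For exact values of the capacity for special metrics see \cite{BS} and the references there.

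The closest quantitative result is due to Irie \cite{Irie2}. For a bounded domain $V\subset\rr^n$ he bounds the Floer-Hofer capacity of $D^*V$ by $2(n+1)$ times the inradius of $V$. We borrow from him the use of a covering of order $n+1$. In Section~\ref{s:open} we obtain the same bound for $\chz$ over all open Riemannian manifolds of dimension $\geq3$.

To prove the inequality we start from the local system with fibre $C_*(\Omega^2M)$ considered in \cite{BDHO}, and localize it at a prime ideal of the Pontryagin ring. With the resulting coefficients, a short family of loops based at $x$ annihilates the homology of the loops based near $x$. After $n+1$ such steps the fundamental class is dead. A form of Irie's criterion \cite{Irie1}, which we prove by finite-dimensional methods, then bounds the capacity.

\section{The Hofer-Zehnder capacity}\label{s:hz}

We write $D^*M=\{(q,p)\in T^*M:|p|<1\}$, with the symplectic form $dp\wedge dq$. For background on capacities see \cite{HZ}.

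\begin{defi}
A smooth, compactly supported function $H\colon D^*M\to[0,\infty)$ is \emph{admissible} if it equals $\max H$ on a nonempty open set, and every contractible periodic orbit of $H$ of period $\leq1$ is constant. We put
$$\chz(D^*M)=\sup\{\max H: H \text{ admissible}\}.$$
\end{defi}

In \cite{FP} one also requires $0$ and $\max H$ to be the only critical values. All our results hold with either convention. We use two elementary facts.
\begin{enumerate}
\item[(i)] If a ball of radius $\rho$ embeds symplectically in $D^*M$, then $\chz(D^*M)\geq c_{HZ}(D^*M)\geq\pi\rho^2$.
\item[(ii)] If $\widehat M\to M$ is a finite Riemannian covering, then admissible functions lift to admissible functions, so $\chz(D^*M)\leq\chz(D^*\widehat M)$.
\end{enumerate}

\section{Irie's criterion with coefficients}\label{s:crit}

In this section $M$ is closed, connected and oriented, and $\kk$ is a field. Let $\Lambda$ be the space of contractible continuous loops in $M$, with the $C^0$ topology, and let $\Lambda^a$ be the subspace of loops of length $\leq a$. Thus $\Lambda^0=M$.

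Choose a topological group $G$ and a principal left $G$-bundle $EG\to M$ with contractible total space \cite{Milnor}. Taking free loops gives a principal bundle $E\to\Lambda$ with contractible total space and group
$$\cG=\mathrm{Map}(S^1,G)=G\ltimes\Omega G .$$
The structure group reduces to $G$ over the constant loops. Over the loops based at $x$ it reduces to $\Omega G$, which is equivalent to $\Omega_x^2M$ as an $H$-space.

Let $B=C_*(\cG;\kk)$ be the algebra of normalized singular chains. A \emph{coefficient system} is a right differential graded $B$-module $\cF$. For a pair $(A,A')$ with a reference map $A\to\Lambda$ put
$$H_*(A,A';\cF)=H_*\big(\cF\otimes^{L}_BC_*(E_A,E_{A'})\big),$$
where $E_A$ is the pullback of $E$. This is homology with differential graded local coefficients, compare \cite{BDHO0}. It has the usual properties: exact sequences, excision, compact supports, invariance under weak equivalences and under homotopies of the reference map, and the Thom isomorphism for oriented vector bundles. The homology of a point is $H_*(\cF)$. The reference map is always the evident one, unless we specify it.

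The next theorem goes back to Irie \cite{Irie1} for constant coefficients. A Floer-theoretic finiteness criterion with differential graded coefficients is proved in \cite{BDHO}. Since we need the exact constant, we give a direct proof. It uses a discrete action functional in the manner of Chaperon \cite{Chaperon} and Kragh \cite{Kragh}.

\begin{theo}\label{t:crit}
Let $\alpha\in H_n(M;\cF)$ have non-zero image in $H_n(M,M\setminus q;\cF)$ for every $q\in M$. If $a>0$ and $\alpha$ vanishes in $H_n(\Lambda^a;\cF)$, then $\chz(D^*M)\leq a$.
\end{theo}

\begin{proof}
Suppose that $H$ is admissible and $m=\max H>a$.

\emph{Step 1: preparations.}
Choose $z_*=(q_*,p_*)$ in the interior of $\{H=m\}$. Increasing the metric enlarges $D^*M$. So, after increasing the metric and $a$ slightly, we may assume that the metric is Euclidean in a chart around $q_*$, and still $a<m$.

The class $\alpha$ vanishes in the homology of some compact set $X$ with $M\subset X\subset\Lambda^a$. Replacing loops by inscribed geodesic polygons, we may assume that all loops in $X$ are $T_0$-Lipschitz for some $T_0$.

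Let $\kappa=\chi(|z-z_*|^2)$ on a small ball around $z_*$ inside $\{H=m\}$. Here $\chi(t)=t/4$ near $0$, and $0<\chi'\leq1/4$ until $\chi$ becomes a constant $\kappa_0>0$. Extend $\kappa$ by $\kappa_0$ to $T^*M$ and put
$$K=m-H+\kappa\geq0 .$$
The flow of $K$ is a slow rotation in the ball, and is the reversed flow of $H$ elsewhere. Hence all its contractible orbits of period $\leq1$ are constant. Moreover $K\geq\kappa_0$ at all critical points other than $z_*$, and $K=m+\kappa_0$ outside the support of $H$.

Fix $a'>a$, $s_0>0$ and $0<\epsilon<\kappa_0$ with
\begin{equation}\label{f:const}
a'+\epsilon<(1-s_0)m .
\end{equation}
We use the Sasaki metric on $T^*M$. Fix $T>\max(T_0,\max|dK|)$ and a smooth function $f\colon[0,\infty)\to[0,\infty)$ with $f=0$ on $[0,1]$, $0\leq f'\leq T$ and $f(t)\geq T(t-a'/a)$. For $s\in[s_0,1]$ put
$$F_s(q,p)=f(|p|)+sK(q,p).$$
Then $|dF_s|\leq T$.

\emph{Step 2: the discrete action.}
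Let $r$ be a large integer and $\tau=1/r$. Let $\cZ$ be the $2nr$-dimensional manifold of cyclic sequences $z_i=(q_i,p_i)\in T^*M$, $i\in\zz/r$, such that $d(q_i,q_{i+1})<3T\tau$ and the geodesic polygon through the $q_i$ is contractible. This polygon defines the reference map $\cZ\to\Lambda$. Put $v_i=\exp_{q_i}^{-1}q_{i+1}$ and
$$\cA_s=\sum_i\langle p_i,v_i\rangle-\tau\sum_iF_s(z_i).$$
Let $\Pi$ denote parallel transport from $q_{i-1}$ to $q_i$. The vertical and horizontal derivatives with respect to $z_i$ are
\begin{equation}\label{f:der}
\begin{aligned}
\partial_{p_i}\cA_s&=v_i-\tau\,\partial_pF_s(z_i),\\
\nabla_{q_i}\cA_s&=\Pi p_{i-1}-p_i-\tau\,\nabla_qF_s(z_i)+O\big(\tau^2(|p_{i-1}|+|p_i|)\big).
\end{aligned}
\end{equation}
We use two of these functionals at once. Put
$$\cR=\{\cA_{s_0}\leq a',\ \cA_1\geq-\epsilon\}.$$
Since $\cA_{s_0}-\cA_1=(1-s_0)\tau\sum K(z_i)$, inequality \eqref{f:const} shows that every point of $\cR$ has an entry with $K(z_j)<m$. In particular $|p_j|<1$.

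Let $\cC\subset\cR$ be the set where, for all $i$,
\begin{equation}\label{f:C}
|v_i|\leq2T\tau,\qquad |\Pi p_{i-1}-p_i|\leq\tau\,(T+1+|p_{i-1}|+|p_i|).
\end{equation}
By the discrete Gronwall inequality, started at $p_j$, all $|p_i|$ are bounded on $\cC$ independently of $r$. So $\cC$ is compact.

Outside $\cC$ there are common directions of descent. Where the first inequality of \eqref{f:C} fails, move $p_i$ with unit speed against $v_i$. Where the second one fails and $\max_j|v_j|<\frac52T\tau$, move $z_i$ horizontally with unit speed against $\Pi p_{i-1}-p_i$. These vector fields are defined on open sets covering $\cR\setminus\cC$. By \eqref{f:der}, for large $r$ the derivative of every $\cA_s$ along them is at most $-\tau$.

\emph{Step 3: critical points.}
We also write $z_*$ for the constant sequence at $z_*$. In Euclidean coordinates centred at $z_*$,
\begin{equation}\label{f:quad}
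\cA_s=\sum_i\langle p_i,q_{i+1}-q_i\rangle-\frac{s\tau}4\sum_i\big(|q_i|^2+|p_i|^2\big),
\end{equation}
provided all $z_i$ lie in a neighbourhood of $z_*$ which does not depend on $r$. This quadratic form is negative definite on the subspace $\{q_0=\dots=q_{r-1}\}$, of dimension $\mu=nr+n$. Now consider the subspace
$$\Big\{\sum q_i=0,\ \ p_i=r(q_{i+1}-q_i)\Big\},$$
of dimension $nr-n$, and put $e=r\sum|q_{i+1}-q_i|^2$. There $\max|q_i|^2\leq e$ and $\tau\sum|p_i|^2=e$, so $\cA_s\geq e/2$. Thus \eqref{f:quad} is non-degenerate of index $\mu$.

We claim that, for large $r$, no point of $\cR\setminus z_*$ is critical for any $\cA_s$ with $s\in[s_0,1]$. Otherwise take such points for a sequence $r\to\infty$. By Step 2 they lie in $\cC$, so they are uniformly bounded and $d(z_i,z_{i+1})=O(\tau)$. By \eqref{f:der} and the Arzel\`a-Ascoli theorem, a subsequence converges uniformly to a contractible $1$-periodic orbit of some $F_s$. This orbit meets $\{K\leq m\}$. By conservation of $F_s$ it stays in the support of $H$, so it is an orbit of $sK$. Hence it is a critical point $z$ of $K$. Along the subsequence
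$$\sum\langle p_i,v_i\rangle=\tau\sum\langle p_i,\partial_pF_s(z_i)\rangle\longrightarrow0,$$
so $\cA_1\to-K(z)$. Therefore $K(z)\leq\epsilon<\kappa_0$, and $z=z_*$. But then \eqref{f:quad} eventually applies, and its only critical point is $z_*$. This proves the claim. We fix such a large $r$.

\emph{Step 4: deformation.}
At a point of $\cC\setminus z_*$ the segment $\{d\cA_s\}_{s\in[s_0,1]}$ does not contain $0$. So there is a tangent vector on which both $d\cA_{s_0}$ and $d\cA_1$ are negative. Using the compactness of $\cC$, the fields of Step 2 and a partition of unity, we get a bounded vector field $\cV$ on $\cZ$ with the following properties.
\begin{itemize}
\item Near $z_*$ it is $-\nabla\cA_{s_0}$. On the complement in $\cR$ of any neighbourhood of $z_*$, the function $d\cA_{s_0}(\cV)$ has a negative upper bound.
\item $d\cA_1(\cV)<0$ on $\cR\cap\{\cA_1=-\epsilon\}$.
\item $\cV$ does not move the $q_i$ where $\max|v_i|\geq\frac52T\tau$. In particular it is complete.
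\end{itemize}
For $c\leq a'$ put $\cN_c=\{\cA_{s_0}\leq c\}\cup\{\cA_1\leq-\epsilon\}$. Stop the flow of $\cV$ when it reaches $\{\cA_1\leq-\epsilon\}$. This gives a continuous semiflow on $\cN_{a'}$, which preserves every $\cN_c$ and moves points only inside $\cR$. The usual argument of Morse theory now shows that, for small $c>0$, the space $\cN_{a'}$ is obtained up to homotopy from $\cN_{-c}$ by attaching the descending $\mu$-disk of $z_*$.

Let $\cE_M=\{q_0=\dots=q_{r-1}\}\subset\cZ$. On this $\mu$-dimensional submanifold $\cA_{s_0}=-\tau\sum F_{s_0}(z_i)$ is proper, and negative except at $z_*$. So for small $c$ the set $\cE_M\setminus\cN_{-c}$ is an open disk in a maximal negative subspace of \eqref{f:quad}, and it can serve as the descending disk. Consequently the inclusion induces an isomorphism
\begin{equation}\label{f:iso}
H_*(\cE_M,\cE_M\cap\cN_{-c};\cF)\cong H_*(\cN_{a'},\cN_{-c};\cF).
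\end{equation}

\emph{Step 5: conclusion.}
Let $\cE\to X$ be the oriented vector bundle whose fibre over $\gamma$ is $\bigoplus_iT^*_{\gamma(i\tau)}M$. Its restriction to $M$ is $\cE_M$. Putting $q_i=\gamma(i\tau)$ defines a map $\cE\to\cZ$, which is compatible with the reference maps up to a homotopy fixed on $\cE_M$. On its image $|v_i|\leq T_0\tau$ and $\sum|v_i|\leq a$, whence
$$\cA_{s_0}\leq\sum_i\big(|v_i||p_i|-\tau f(|p_i|)\big)\leq a'-\tau(T-T_0)\sum_i\big(|p_i|-a'/a\big)_+ .$$
So, if $\cE^\infty$ is the complement of a large disk bundle, we have a map of pairs $(\cE,\cE^\infty)\to(\cN_{a'},\cN_{-c})$.

Let $\bar\alpha\in H_\mu(\cE_M,\cE_M\cap\cE^\infty;\cF)$ correspond to $\alpha$ under the Thom isomorphism. Its image in $H_\mu(\cE_M,\cE_M\setminus z_*;\cF)\cong H_n(M,M\setminus q_*;\cF)$ is non-zero. By \eqref{f:iso}, its image in $H_\mu(\cN_{a'},\cN_{-c};\cF)$ is non-zero too. But $\bar\alpha$ already vanishes in $H_\mu(\cE,\cE^\infty;\cF)\cong H_n(X;\cF)$. This is a contradiction.
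\end{proof}

\section{Potent classes and the width}\label{s:width}

From now on $\kk$ is $\qq$ or $\ff_p$. Let $M$ be any connected Riemannian manifold and $x\in M$. The Pontryagin ring
$$R=H_*(\Omega^2_xM;\kk)=\kk[\pi_2(M,x)]\otimes R_0$$
is a graded commutative Hopf algebra. Here $R_0$ is the homology of the identity component $\Omega_0^2M$. Let $\varepsilon\colon R\to\kk$ be the augmentation. Let $\mathfrak p\subset R$ be the ideal generated by the nilpotent elements of $R_0$ and by the elements $[f]-1$, where $f\in\pi_2(M,x)$ has finite order. Let $S$ be the set of homogeneous elements of $R\setminus\mathfrak p$.

\begin{lemm}\label{l:prime}
The set $S$ is closed under multiplication and central in $R$.
\end{lemm}

\begin{proof}
The algebra $R_0$ is a directed union of finitely generated connected Hopf subalgebras. By Borel's theorem \cite[Theorem 7.11]{MM}, each of them is a tensor product of exterior, truncated polynomial and polynomial algebras. So each is a polynomial ring modulo its nilpotent elements, and $R_0/\mathrm{Nil}$ is an integral domain. The ring $R/\mathfrak p$ is the group ring of a torsion-free abelian group over this domain, so it is a domain as well. If $\kk\neq\ff_2$, the elements of odd degree lie in $\mathfrak p$. Hence $S$ is central.
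\end{proof}

\begin{defi}\label{d:width}
A class $u\in R$ is \emph{potent} if $u\in S$ and $\varepsilon(u)=0$. Let $\Omega_xM^{\leq\ell}$ be the space of loops at $x$ of length $\leq\ell$, based at the constant loop. Let $w_\kk(x)$ be the infimum of those $\ell$ for which the image of
$$H_*\big(\Omega(\Omega_xM^{\leq\ell});\kk\big)\longrightarrow H_*(\Omega_x^2M;\kk)$$
contains a potent class. The \emph{width} of $M$ is
$$W(M)=\inf_\kk\ \sup_{x\in M}\ w_\kk(x).$$
\end{defi}

For example, $[f]-1$ is potent over every field if $f\in\pi_2(M)$ has infinite order. Every non-nilpotent homogeneous element of $R_0$ of positive degree is potent.

A homogeneous class is potent as soon as its image under a map of manifolds is. Passing to a covering does not change $w_\kk$. Conjugating loops by paths gives
\begin{equation}\label{f:lip}
w_\kk(x)\leq w_\kk(y)+2d(x,y).
\end{equation}
Every compact family of loops is homotopic to a family of bounded length. So for closed $M$ the width is finite exactly when a potent class exists over some field.

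\section{Finiteness of the width}\label{s:finite}

In this section $M$ is closed and connected.

\begin{prop}\label{p:even}
If $f\colon S^{2j}\to M$ has infinite order and width $\leq\ell$ at $x$, then $w_\qq(x)\leq\ell$.
\end{prop}

\begin{proof}
The double adjoint of $f$ maps $S^{2j-2}$ to $\Omega(\Omega_xM^{\leq\ell})$. For $j=1$ take $[f]-1$. For $j>1$ take the Hurewicz class of the double adjoint. It is not nilpotent, because over $\qq$ the algebra $R_0$ is free graded commutative on $\pi_*(\Omega^2_0M)\otimes\qq$ \cite[Appendix]{MM}.
\end{proof}

Now let $p$ be an odd prime. Write $P^{j+1}=S^j\cup_pe^{j+1}$ and $Q=\Omega^\infty\Sigma^\infty$. We use the following facts from \cite[Parts I and III]{CLM}. The mod $p$ homology of double loop spaces has a natural operation $\xi\colon H_{2i-1}\to H_{2ip-1}$, which on infinite loop spaces is the Dyer-Lashof operation $Q^i$. For $j\geq1$ the algebra $H_*(QP^{j+1};\ff_p)$ is free graded commutative. Its generators include the bottom class $\iota$ of degree $j$ and, for odd $j$, the class $\beta\xi\iota$, where $\beta$ is the Bockstein.

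\begin{lemm}\label{l:detect}
Let $p\geq n/2$ be an odd prime and $k\geq3$.
\begin{enumerate}
\item[(a)] Every class in $H^k(\wi M;\ff_p)$ is the pullback of the bottom class under a map $\phi\colon\wi M\to QP^{k+1}$.
\item[(b)] Let $v\in H_{k-2}(\Omega_0^2M;\ff_p)$ have non-zero double suspension in $H_k(\wi M;\ff_p)$. Then $v$ is potent if $k$ is even, and $\beta\xi v$ is potent if $k$ is odd.
\end{enumerate}
\end{lemm}

\begin{proof}
The first $p$-torsion in the stable homotopy groups of spheres occurs in the stem $2p-3$. So $\pi_k=\ff_p$ is the only non-zero homotopy group of $QP^{k+1}$ in degrees below $k+2p-3$. The obstructions in (a) therefore lie in cohomology of degree at least $k+2p-2>n$, and they vanish.

For (b), apply (a) to a class which takes the value $1$ on the double suspension of $v$. The double loop map $\Omega^2\phi\colon\Omega^2M=\Omega^2\wi M\to QP^{k-1}$ sends $v$ to $\iota$. So it sends $v$, respectively $\beta\xi v$, to a polynomial generator.
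\end{proof}

\begin{prop}\label{p:modp}
Let $p\geq n/2$ be an odd prime and $k\geq3$. If $f\colon S^k\to M$ has width $\leq\ell$ at $x$ and lifts to a non-zero class in $H_k(\wi M;\ff_p)$, then $w_{\ff_p}(x)\leq(p-1)\ell$.
\end{prop}

\begin{proof}
Lemma~\ref{l:detect}(b) applies to the Hurewicz class $v$ of the double adjoint of $f$. For even $k$ this gives $w_{\ff_p}(x)\leq\ell$.

For odd $k$ the class $\beta\xi v$ comes from $H_{p(k-1)-2}(\Omega^2S^k;\ff_p)$. Let $J\simeq\Omega S^k$ be the James construction on $S^{k-1}$ \cite{James}, and let $J_{p-1}$ be the subcomplex of words with at most $p-1$ letters. It contains all cells of dimension less than $p(k-1)$. Hence $\Omega J_{p-1}\to\Omega J$ is onto on homology in degree $p(k-1)-2$. The map $J\to\Omega_xM$ induced by $f$ sends words to concatenations, so it sends $J_{p-1}$ to loops of length $\leq(p-1)\ell$.
\end{proof}

\begin{prop}\label{p:finite}
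If $\wi M$ is not $\ff_p$-acyclic for some odd prime $p\geq n/2$, then $W(M)<\infty$.
\end{prop}

\begin{proof}
We must find a potent class, so we may assume that $\pi_2(M)$ is a torsion group.

Suppose first that it has no $p$-torsion. Then $K(\pi_2(M),1)$ is $\ff_p$-acyclic. So the $2$-connected cover $M'$ of $\wi M$ has the same mod $p$ homology as $\wi M$, and $\Omega^2M'\simeq\Omega^2_0M$. Let $k\geq3$ be the least positive degree with $H_k(M';\ff_p)\neq0$. By the Serre spectral sequences of the path fibrations, the double suspension $H_{k-2}(\Omega^2M';\ff_p)\to H_k(M';\ff_p)$ is an isomorphism. So Lemma~\ref{l:detect}(b) applies.

Suppose now that $\pi_2(M)=H_2(\wi M;\zz)$ has an element of order $p$. It extends to a map $h\colon P^3\to\wi M$. This map is injective on $H_3(\,\cdot\,;\ff_p)$, by naturality of the integral Bockstein. By Lemma~\ref{l:detect}(a) there is $\phi\colon\wi M\to QP^4$ such that $\phi h$ and the composition
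$$P^3\xrightarrow{\ \mathrm{pinch}\ }S^3\subset QP^4$$
agree on $H^3(\,\cdot\,;\ff_p)$. They are then homotopic, for dimension reasons.

Cohen and Neisendorfer \cite{CN} proved that the Adams map desuspends to a map $P^{2p+1}\to P^3$. Restricting it to the bottom cell gives $h'\colon S^{2p}\to P^3$ whose composition with the pinch map is a generator $\alpha_1$ of the $p$-torsion $\zz/p$ of $\pi_{2p}(S^3)$. We have $\Omega^2S^3\simeq S^1\times\Omega^2(S^3\langle3\rangle)$, and $\alpha_1$ generates the lowest $p$-local homotopy group of the second factor. So its Hurewicz class in $H_{2p-2}(\Omega^2S^3;\ff_p)=\ff_p\cdot\beta\xi\iota$ is non-zero. It follows that $\Omega^2\phi$ sends the Hurewicz class of the double adjoint of $hh'$ to a polynomial generator. This class is potent.
\end{proof}

\begin{coro}\label{c:iness}
If $M$ is oriented and rationally inessential, then $W(M)<\infty$.
\end{coro}

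\begin{proof}
The image of $[M]$ in $H_n(B\pi_1(M);\zz)$ has finite order, so it vanishes modulo all large primes $p$. If $\wi M$ were $\ff_p$-acyclic, then $M\to B\pi_1(M)$ would be an isomorphism on mod $p$ homology. Hence Proposition~\ref{p:finite} applies.
\end{proof}

\section{Application to the capacity}\label{s:appl}

Let $M$ be closed, connected and oriented. We return to the notation of Section~\ref{s:crit} and identify $R$ with the subring $H_*(\Omega G)$ of $H_*(B)$. The following construction is an instance of Bousfield localization.

\begin{prop}\label{p:system}
There are a coefficient system $\cF$ and a class $\alpha\in H_n(M;\cF)$ such that every element of $S$ acts bijectively on $H_*(\cF)$, and $\alpha$ has non-zero image in $H_n(M,M\setminus q;\cF)$ for every $q$.
\end{prop}

\begin{proof}
For $s\in S$ let $B_s$ be the mapping cone of left multiplication $B\to B$ by a cycle representing $s$. It is a right $B$-module with two generators. We claim that
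\begin{equation}\label{f:ore}
H_*(B_s)\otimes_RS^{-1}R=0 .
\end{equation}
Multiplication gives an isomorphism $H_*(B)\cong H_*(G)\otimes R$ of right $R$-modules. Filter it by the degree in $H_*(G)$. Let $h\in H_k(G)$ be supported in the component of $g\in G$. The identity $\nu g=g(g^{-1}\nu g)$ for $\nu\in\Omega G$ gives
$$s\cdot h\equiv h\cdot s^g\pmod{H_{<k}(G)\otimes R},$$
where $s^g$ is the image of $s$ under conjugation by $g$. Conjugation is an automorphism of the group $\Omega G$, so it preserves $\mathfrak p$, and $s^g\in S$. Thus left multiplication by $s$ preserves the filtration, and it becomes bijective on each graded piece after applying the exact functor $\otimes_RS^{-1}R$. This proves \eqref{f:ore}.

Let $\cF_0=C_*(G\backslash\cG)$. Since $G\backslash\cG\cong\Omega G$, we have $H_*(\cF_0)=R$ as a right $R$-module. Inductively, let $\cF_{j+1}$ be obtained from $\cF_j$ by attaching a cone along every module map from a shift of some $B_s$ to $\cF_j$. Put $\cF=\bigcup\cF_j$. Every module map from a shift of $B_s$ to $\cF$ factors through some $\cF_j$, so it is null-homotopic. By the exact sequence of the cone, this says that $s$ acts bijectively on $H_*(\cF)$. By \eqref{f:ore}, the inclusion $\cF_0\subset\cF$ induces an isomorphism on homology after applying $\otimes_RS^{-1}R$. Hence $H_*(\cF)=S^{-1}R$. In this ring $1\neq0$, by Lemma~\ref{l:prime} and because $0\notin S$.

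The trivial coset is a fixed point of the right action of $G$ on $G\backslash\cG$. It defines a map of $C_*(G)$-modules $\kk\to\cF$ which sends $1$ to $1\in H_0(\cF)$. Over $M$ the structure group of $E$ reduces to $G$. So we get maps $H_*(A,A';\kk)\to H_*(A,A';\cF)$, natural for pairs in $M$. Let $\alpha$ be the image of $[M]$. Its image in $H_n(M,M\setminus q;\cF)\cong H_0(\cF)$ is $1$.
\end{proof}

For the rest of this section homology has coefficients in $\cF$, unless other coefficients are indicated.

Let $Z$ be a finite complex with a map $Z\to\Omega^2_xM$ which sends some $u\in H_*(Z;\kk)$ to a potent class. Put $Y=Z\times[0,1]/Z\times\{0,1\}$, with base point $*$. We call the adjoint map $Y\to\Omega_xM$, $y\mapsto\lambda_y$, a \emph{potent family} at $x$. If $\ell>w_\kk(x)$, there is a potent family at $x$ whose loops have length $\leq\ell$.

\begin{lemm}\label{l:kill}
Let $(A,A')$ be a pair, and let $a\mapsto\gamma_a$ map $A$ to the contractible loops based at $x$. Given a potent family at $x$, use the reference map $(a,y)\mapsto\gamma_a*\lambda_y$ on $A\times Y$. Then the inclusion $(A,A')\times\{*\}\subset(A,A')\times Y$ induces zero in homology.
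\end{lemm}

\begin{proof}
On $A\times Z\times[0,1]$ the reference map is homotopic to one which factors through $A$. By excision and the K\"unneth formula, the exact sequence of the inclusion takes the form
$$H_*(A,A')\otimes H_*(Z;\kk)\xrightarrow{\ \partial\ }H_*(A,A')\longrightarrow H_*\big((A,A')\times Y\big).$$
Up to signs, $\partial(\,\cdot\otimes u)$ is a natural transformation of homology theories on such pairs $(A,A')$. If $A$ is a point, we may take its loop to be constant. The sequence is then the Wang sequence of the bundle over $Y$ with clutching map $Z\to\Omega G$. So $\partial(\,\cdot\otimes u)$ is multiplication by $\pm(u-\varepsilon(u))=\pm u$ on $H_*(\cF)$, which is bijective. By the five lemma, compact supports and CW approximation, $\partial(\,\cdot\otimes u)$ is bijective for all pairs. Hence $\partial$ is onto.
\end{proof}

\begin{prop}\label{p:die}
If $\ell>\sup_xw_\kk(x)$, then the map $H_*(M)\to H_*(\Lambda^{(n+1)\ell})$ is zero.
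\end{prop}

\begin{proof}
Choose $\rho>0$ below the injectivity radius with $\sup w_\kk<\ell-2\rho$. Take a fine triangulation of $M$. Let $V_i$ be the union of the open stars, in the barycentric subdivision, of the barycentres of the $i$-simplices. Then $V_0,\dots,V_n$ cover $M$, and each $V_i$ is a disjoint union of open sets lying in balls of radius $\rho$. Put $U_i=V_i\cup\dots\cup V_n$, so that $U_0=M$ and $U_{n+1}=\emptyset$. Let $\Lambda^b_U=\{\gamma\in\Lambda^b:\gamma(0)\in U\}$. We claim that for all $b\geq0$ the map
\begin{equation}\label{f:step}
H_*(\Lambda^b_{U_i},\Lambda^b_{U_{i+1}})\longrightarrow H_*(\Lambda^{b+\ell}_{U_i},\Lambda^{b+\ell}_{U_{i+1}})
\end{equation}
is zero.

By excision, the source is the direct sum of the groups $H_*(A,A')$, where $A=\Lambda^b_V$, $A'=\Lambda^b_{V\cap U_{i+1}}$, and $V$ runs over the components of $V_i$. Fix $V$, and let $x$ be the centre of a ball of radius $\rho$ containing it. Choose a potent family at $x$ with loops of length $\leq\ell-2\rho$. For $\gamma\in A$ let $c_\gamma$ be the shortest geodesic from $\gamma(0)$ to $x$. The formula
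$$\Psi(\gamma,y)=\gamma*c_\gamma*\lambda_y*c_\gamma^{-1}$$
defines a map of pairs $(A,A')\times Y\to(\Lambda^{b+\ell}_{U_i},\Lambda^{b+\ell}_{U_{i+1}})$. Its restriction to $y=*$ is homotopic, as a map of pairs, to the inclusion: shrink $c_\gamma$ and reparametrize. As a map to $\Lambda$, the map $\Psi$ is homotopic to $(\gamma,y)\mapsto(c_\gamma^{-1}*\gamma*c_\gamma)*\lambda_y$. So Lemma~\ref{l:kill} shows that \eqref{f:step} vanishes on $H_*(A,A')$. This proves the claim.

By the exact sequence of the pair, the image in $H_*(\Lambda^{b+\ell}_{U_i})$ of any class of $H_*(\Lambda^b_{U_i})$ comes from $H_*(\Lambda^{b+\ell}_{U_{i+1}})$. Start with $M=\Lambda^0_{U_0}$ and apply this $n+1$ times. The image of $H_*(M)$ in $H_*(\Lambda^{(n+1)\ell})$ then comes from the homology of the empty set.
\end{proof}

\begin{theo}\label{t:main}
For every closed connected Riemannian $n$-manifold $M$ and every $\kk$,
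$$\chz(D^*M)\leq(n+1)\sup_xw_\kk(x).$$
\end{theo}

\begin{proof}
If $M$ is orientable, combine Propositions \ref{p:system} and \ref{p:die} with Theorem~\ref{t:crit}. Otherwise pass to the orientation covering. This does not change $w_\kk$, and by (ii) of Section~\ref{s:hz} it does not decrease the capacity.
\end{proof}

Together with Section~\ref{s:finite} and \eqref{f:lip}, this proves Theorems A and B except for the optimality of the constant.

\section{On the optimality of the constant}\label{s:sharp}

\begin{lemm}\label{l:collapse}
Let $(M,g)$ be closed and connected, and let $C\subset M$ be a compact submanifold of codimension zero with connected complement. Suppose that $f\colon S^2\to M\setminus C$ has infinite order in $\pi_2(M)$. Then for every $\epsilon>0$ there is a metric $g'$, equal to $g$ on $C$, with the following property. At each $x\in M$ there is a $2$-sphere of infinite order whose $g'$-width is at most $2d_g(x,M\setminus C)+\epsilon$.
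\end{lemm}

\begin{proof}
We may assume that $f$ is smooth. Let $M_1$ be the complement of a thin open collar neighbourhood of $C$. We can arrange that $M_1$ is connected, contains the image of $f$, and is within distance $\epsilon/4$ of every point of $M\setminus C$. Put $g'=\varphi^2g$, where $0<\varphi\leq1$, $\varphi=1$ on $C$, and $\varphi$ is a constant $\delta$ on $M_1$. For $g'$, the intrinsic diameter of $M_1$ and the width of $f$ are $O(\delta)$. Now join $x$ to the base point of $f$ by a shortest path, conjugate the loops of $f$ by it, and take $\delta$ small.
\end{proof}

\begin{theo}\label{t:sharp}
Let $M$ be a closed connected manifold of dimension $n\geq3$ such that $\pi_2(M)$ has an element of infinite order, for instance $S^2\times S^{n-2}$. For every $\eta>0$ there is a Riemannian metric on $M$ for which $\chz(D^*M)\geq1$ and which has, at every point, a $2$-sphere of infinite order and of width $\leq\frac1{n+1}+\eta$. Consequently the supremum of $\chz(D^*M)/W(M)$ over all metrics on $M$ equals $n+1$.
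\end{theo}

\begin{proof}
Identify an open subset of $M$ with $\rr^n$, and let
$$\Delta=\Big\{x\in\rr^n: x_i>0,\ \sum x_i<1\Big\}.$$
By Traynor's construction \cite{Traynor}, every ball with $\pi\rho^2<1$ embeds symplectically in $\Delta\times(-\frac12,\frac12)^n\subset T^*\rr^n$.

Let $\epsilon>0$ be small. For each $i$ choose finitely many lines parallel to the $i$-th axis, so that every point of $\Delta$ is within Euclidean distance $\epsilon$ of one of them. Since $n\geq3$, we can make all the chosen lines pairwise disjoint. Choose smooth functions $\theta_1,\dots,\theta_n\geq\epsilon$ with $\sum\theta_i=1$, such that $\theta_i=1-(n-1)\epsilon$ on the lines parallel to the $i$-th axis. Let $g$ be a metric on $M$ which equals
$$\frac14\sum_i\theta_i^{-1}dx_i^2$$
on the Euclidean $1$-neighbourhood of $\Delta$. By the Cauchy-Schwarz inequality, $|v|_g\geq\frac12\sum|v_i|$ there. So $D^*M$ contains $\Delta\times(-\frac12,\frac12)^n$, and $\chz(D^*M)\geq1$. The same holds for every metric which agrees with $g$ on $\Delta$.

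Let $C$ be a smooth closed ball which contains $\Delta$ and lies in its Euclidean $\epsilon$-neighbourhood. For $x\in C$, one of the $n+1$ numbers
$$x_1,\ \dots,\ x_n,\ 1-\sum x_i$$
is at most $\frac1{n+1}$. So we can leave $C$ by going to a nearby line of a suitable direction and following it for a Euclidean distance of at most $\frac1{n+1}+O(\epsilon)$. The first part of this path has $g$-length $O(\sqrt\epsilon)$. On the second part, $g$-length is $\frac12+O(\epsilon)$ times Euclidean length. Therefore
$$2\,d_g(x,M\setminus C)\leq\frac1{n+1}+O(\sqrt\epsilon).$$
As $n\geq3$, every $2$-sphere in $M$ can be pushed off $C$. Lemma~\ref{l:collapse} now gives the required metric. The last assertion follows from Proposition~\ref{p:even} and Theorem~\ref{t:main}.
\end{proof}

This completes the proof of Theorems A and B. The lower bound comes from balls, so the factor $n+1$ is optimal even for the Gromov width.

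\section{On the non-compact case}\label{s:open}

For a point $x$ of a Riemannian manifold, let $r(x)\in(0,\infty]$ be the supremum of the radii of relatively compact balls centred at $x$.

\begin{coro}\label{c:open}
Let $M$ be a connected Riemannian manifold without boundary, not necessarily complete, of dimension $n\geq3$. Then for every $\kk$
$$\chz(D^*M)\leq(n+1)\sup_{x\in M}\min\big(w_\kk(x),\,2r(x)\big).$$
\end{coro}

\begin{proof}
By Theorem~\ref{t:main} we may assume that $M$ is not compact. Let $\ell$ exceed the supremum on the right, and let $H$ be admissible. Choose a compact connected submanifold $C$ of codimension zero such that $H$ is supported over its interior. Let $M'$ be the connected sum of the double of $C$ with $S^2\times S^{n-2}$, the sum being formed in the second copy of $C$. There is a retraction $M'\to C$, so $H$ is admissible over $M'$ for any metric extending that of $C$. Take the metric provided by Lemma~\ref{l:collapse}, and write $w'_\kk$ for the corresponding function on $M'$.

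If $2d(x,M'\setminus C)\leq\ell$, then $w'_\kk(x)\leq\ell+\epsilon$. Otherwise the closed ball of radius $\ell/2$ around $x$ lies in $C$. Then $2r(x)\geq\ell$, so $w_\kk(x)<\ell$. The loops of length $\leq\ell$ at $x$ lie in $C$ and carry a class which is potent in $M$. This class is also potent in $M'$, by means of the map $M'\to C\subset M$. Thus $w'_\kk\leq\ell+\epsilon$ everywhere, and Theorem~\ref{t:main} gives $\max H\leq(n+1)(\ell+\epsilon)$.
\end{proof}

So for $n\geq3$ the bound of Theorem A holds for all coverings of a closed manifold, including the infinite ones. For the interior of a compact Riemannian manifold with boundary, the capacity is at most $2(n+1)$ times the inradius. The ball $(C,g)$ of Section~\ref{s:sharp} shows that this constant is optimal too.

\section{Remaining questions}

An aspherical manifold has infinite width. Theorem A gives no information in this case, and the capacity is indeed infinite when there is a metric without contractible closed geodesics. We have not been able to show that aspherical manifolds are the only closed manifolds of infinite width.

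\begin{conj}
Every closed connected manifold which is not aspherical has finite width.
\end{conj}

By Section~\ref{s:finite}, a counterexample would have only torsion in its even homotopy groups, and its universal cover would be $\ff_p$-acyclic for all odd primes $p\geq n/2$. We also do not know whether the factor $p-1$ in Theorem B(b) is necessary, or whether Theorem B(a) holds for arbitrary homotopically non-trivial spheres of dimension $\geq2$.

\end{document}
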